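\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Heights of $\Q$-curves and Elkies's conjecture for imaginary
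curves with integral $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to isogeny, only finitely many non-CM $\Q$-curves with
integral $j$-invariant fail to be isogenous to a curve over $\R$. The same
holds for totally imaginary $k$-curves over any totally real field $k$. The
result is effective and places no restriction on the degree of the field of
definition. It comes from a lower bound of order $N^{7/12-\epsilon}$ for the
height of a non-CM, non-cuspidal $k$-point of $X_0^*(N)$, where the isogeny
theorems give $N^{1/2-\epsilon}$. The proof uses a sign in the functional
equation of the arithmetic theta series on $X_0(N)$, together with the
recently proved Riemann hypothesis for Dedekind zeta functions. For $k=\Q$
only Dirichlet $L$-functions are needed.
\end{abstract}

\section{Introduction}

Let $k$ be a number field. An elliptic curve over $\Qbar$ is a
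{\em $k$-curve} if it is isogenous to each of its conjugates over $k$.
Elkies \cite{elkies} attached to every non-CM $k$-curve a squarefree integer
$N$, its {\em degree}. He showed that the isogeny class of the curve comes
from a $k$-point of $X_0^*(N)$, the quotient of $X_0(N)$ by all the
Atkin--Lehner involutions, and he conjectured that $N$ is bounded in terms of
$k$. Equivalently, $X_0^*(N)(k)$ should consist of cusps and CM points once
$N$ is large.

Related problems have been solved in three steps. Mazur's method
\cite{mazur} shows that the $j$-invariant of a putative point is integral.
Runge's method then bounds its height from above. Finally, the isogeny
theorems of Masser and W\"ustholz \cite{mw} and of Gaudron and R\'emond
\cite{gr} bound the height from below. Bilu, Parent and Rebolledo
\cite{bp,bpr} treated $X_0^+(p^r)$, $r\ge2$, in this way. Hashimoto, Keller
and Le Fourn \cite{hkl} have proved an integrality theorem for $X_0^*(N)$
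when $N$ is not squarefree.

At squarefree level the first step fails, since the Jacobian of $X_0^*(N)$ is
expected to have no quotient of rank zero. Quadratic Chabauty handles
individual levels; see \cite{adk,ahs} for the present position. But the
strategy breaks down even for points that are assumed to be integral. Where
an elementary upper bound for the height is available it has order
$\sqrt N$, and the lower bound from the isogeny theorems is no larger.

In this paper we get past the square root. Call a $k$-curve $E$ {\em totally
imaginary} if $k(j(E'))$ has no real embedding for any $E'$ isogenous to $E$.
For $k=\Q$ this says that $E$ is not isogenous to an elliptic curve over
$\R$. Write $\Delta_k$ for the discriminant of $k$.

\begin{intro}[Theorem \ref{th:main}]
Let $k$ be a totally real field of degree $d$. Let $E$ be a totally imaginary
non-CM $k$-curve of degree $N$ whose $j$-invariant is an algebraic integer.
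Then, for every $\epsilon>0$,
\[
N\ll_\epsilon \bigl(d^6+d\log|\Delta_k|\bigr)^{2+\epsilon}.
\]
For each $k$, such curves lie in finitely many isogeny classes.
\end{intro}

The estimate behind this theorem needs neither integrality nor any condition
at infinity. Let $h$ denote the absolute logarithmic Weil height.

\begin{intro}[Theorem \ref{th:height}]
Let $k$ be a number field and $N$ a squarefree integer. Let $x$ be a non-CM,
non-cuspidal point of $X_0(N)$ lying over a $k$-point of $X_0^*(N)$. Then
\[
1+h(j(x))\gg_{k,\epsilon} N^{7/12-\epsilon}.
\]
\end{intro}

All constants are effective. Both theorems use the Riemann hypothesis for the
zeta function of $k(x)$. When $k=\Q$ this is a product of Dirichlet
$L$-functions, for which the hypothesis was proved by Alp\"oge, working with
Claude; see \cite{banks,liu} for written accounts. The case of all number
fields is due to OpenAI; see \cite[\S2]{tl}. These proofs have been checked
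in Lean but have not appeared in journals. A reader who prefers to treat them
as hypotheses will find that they enter only through \eqref{eq:pnt}.

Turcas \cite{turcas} has deduced from the Bombieri--Lang conjecture that
isogenies of non-CM curves are bounded in terms of the degree $D$ of the
field of definition. Alp\"oge has announced that conjecture, and a bound
$p\ll D^4$ for isogenies of prime degree $p$; according to
\cite[\S1.4]{turcas}, the proofs were not released with the announcement.
These statements would bound $N$ when the number $\omega$ of its prime
factors is fixed. They do not bound $\omega$, because $[k(x):k]$ may be as
large as $2^\omega$. Our theorems allow any $\omega$ and use neither
statement. We do not prove Elkies's conjecture in full; the cases left over
are described in Remark \ref{re:left}.

The proof counts the primes at which $x$ is congruent to a Heegner point. A
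small prime of degree one in $k(x)$ gives such a congruence, through
Frobenius. So does a prime ramified in $k(x)/k$, through a fixed point of an
Atkin--Lehner involution. The intersections of $x$ with Heegner divisors are
the coefficients of a modular form of weight $3/2$, by a theorem of Du and
Yang \cite{dy} that follows Kudla, Rapoport and Yang \cite{kry}. All its
terms but one are non-negative, and its functional equation on the imaginary
axis has sign $-1$. This bounds the number of primes of both kinds in terms
of the height of $x$. On the other hand, a field with little ramification
has many small primes of degree one.

Congruences with CM points were used by Elkies \cite{elkies-ss} to count
supersingular primes. Heights of special divisors along a fixed arithmetic
curve appear in the work of Charles \cite{charles} and of Shankar and Tang
\cite{st}. Our use of positivity on both sides of a functional equation is in
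the spirit of Cohn and Elkies \cite{ce}.

\section{Atkin--Lehner quotients and Heegner divisors}

Throughout, $N>1$ is squarefree, with $\omega$ prime factors, so that
$2^\omega\ll_\epsilon N^\epsilon$. Implied constants are absolute unless a
subscript says otherwise. We put $\ee(t)=e^{2\pi it}$, and
$\delta_F=[F:\Q]^{-1}\log|\Delta_F|$ for a number field $F$.

A non-cuspidal point of $X_0(N)$ is the class of a pair $(E,C)$, with $C$
cyclic of order $N$. For $m\mid N$, the involution $w_m$ is given by
\[
w_m(E,C)=\bigl(E/C[m],\ (E[m]+C)/C[m]\bigr).
\]
These involutions form a group $W\cong(\Z/2\Z)^\omega$, which acts on the
smooth coarse model of $X_0(N)$ over $\Z[1/N]$. The cusps are $2^\omega$
disjoint sections of this model, and $W$ permutes them simply transitively.
In characteristic zero, every fixed point of a non-trivial element of $W$ has
complex multiplication. We put $X_0^*(N)=X_0(N)/W$.

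\begin{defn}
The {\em degree} of a non-CM $k$-curve $E$ is the product of the primes that
occur to an odd power in the degree of an isogeny $E^\sigma\to E$, for some
$\sigma\in\Gal(\Qbar/k)$.
\end{defn}

\begin{thm}[Elkies \cite{elkies}]\label{th:elkies}
A non-CM $k$-curve of degree $N$ is isogenous to the curve underlying a point
$x\in X_0(N)(\Qbar)$ whose image in $X_0^*(N)$ is $k$-rational. A non-CM
$k$-curve of degree $1$ is isogenous to a curve with $j$-invariant in $k$.
\end{thm}

Suppose that $x$ is a non-CM, non-cuspidal point over a $k$-point of
$X_0^*(N)$. Each conjugate of $x$ over $k$ equals $w_mx$ for a unique $m$.
Hence $k(x)/k$ is Galois, and its Galois group embeds in $W$.

We next recall the arithmetic theta series, in the normalization of
\cite{dy}. Give the traceless $2\times2$ matrices the quadratic form
$Q(w)=N\det w$. For $r\in\Z/2N\Z$ set
\[
L_r=\left\{\begin{pmatrix} b/2N & -a/N\\ c & -b/2N\end{pmatrix}:
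a,b,c\in\Z,\ b\equiv r \bmod 2N\right\}.
\]
The values $n$ of $Q$ on $L_r$ lie in $-r^2/4N+\Z$. A matrix $w$ with
$Q(w)>0$ has one fixed point $z_w$ in the upper half plane. For $n>0$, the
{\em Heegner divisor} $Z(n,r)$ is the sum of the $z_w$ over the
$\Gamma_0(N)$-orbits of $w\in L_r$ with $Q(w)=n$. It is defined over $\Q$. On
the coarse curve, elliptic points of order $2$ and $3$ are weighted by $1/2$
and $1/3$.

For $z$ in the upper half plane, let $w^\perp$ be the component of $w$
orthogonal to the line of traceless real matrices fixing $z$. Put
$R(w,z)=-2Q(w^\perp)\ge0$. For $v>0$ and any $n$, Kudla's Green function
\cite{kudla} is
\[
\Xi(n,r,v)(z)=\sum_{\substack{0\ne w\in L_r\\ Q(w)=n}}
\int_1^\infty e^{-2\pi vR(w,z)t}\,\frac{dt}{t}.
\]
It is non-negative, and it is finite when $z$ is not a CM point.

Let $\XX$ be the proper moduli stack over $\Z$ that extends $X_0(N)$. For
$n>0$ let $\ZZ(n,r,v)$ be the closure of $Z(n,r)$ in $\XX$. For $n\le0$ let
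it be $g(n,r,v)$ times the sum of the cusps. Here $g(n,r,v)$ is the
coefficient of the singularity $-\log|q|^2$ of $\Xi(n,r,v)$ at a cusp with
local parameter $q$. Since $\Xi\ge0$ we have $g\ge0$, so every $\ZZ(n,r,v)$
is effective. Let $\hat\lambda$ be the Hodge bundle with its Petersson
metric, scaled by an absolute constant as in \cite{dy}. For $p\mid N$, let
$\XX_p^0$ be the component of the fiber at $p$ that meets the cusp $0$.

\begin{thm}[Du--Yang {\cite[Theorem 1.1]{dy}}]\label{th:dy}
For $\tau$ in the upper half plane, with $v=\im\tau$, put
\[
\hat\phi_r(\tau)=\sum_{n}\bigl(\ZZ(n,r,v),\Xi(n,r,v)\bigr)\ee(n\tau)
-\mathbf 1_{r=0}\Bigl(2\hat\lambda+\sum_{p\mid N}\XX_p^0
+\bigl(0,\log(v/N)\bigr)\Bigr).
\]
Then $(\hat\phi_r)_{r\in\Z/2N\Z}$ is a modular form of weight $3/2$ for the
Weil representation, with values in $\widehat{\mathrm{CH}}^1_\R(\XX)$. In
particular,
\begin{equation}\label{eq:S}
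\hat\phi_s(-1/\tau)=\tau^{3/2}\,\frac{\ee(1/8)}{\sqrt{2N}}
\sum_{r\in\Z/2N\Z}\ee(rs/2N)\,\hat\phi_r(\tau).
\end{equation}
\end{thm}

\section{Lower bounds for the heights of $k$-curves}

In this section $x$ is a non-CM, non-cuspidal point of $X_0(N)$, rational
over a number field $K$ of degree $D$. We write
\[
H=h(j(x))+\log N .
\]
Over some finite extension $F$ of $K$, the point $x$ comes from a morphism
$\tilde x:\Spec\OO_F\to\XX$. If $x$ is not in the support of a divisor $\ZZ$,
its height with respect to $(\ZZ,\Xi)$ is
\begin{equation}\label{eq:ht}
\frac1{[F:\Q]}\Bigl(\sum_{\mathfrak P}
\operatorname{ord}_{\mathfrak P}(\tilde x^*\ZZ)\log\Nm\mathfrak P
+\frac12\sum_{\iota:F\to\C}\Xi(\iota x)\Bigr).
\end{equation}
The height is a linear functional on the arithmetic Chow group. For $n>0$,
let $b(n,r)$ be the contribution of the finite places to \eqref{eq:ht} when
$\ZZ$ is the closure of $Z(n,r)$.

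\begin{prop}\label{pr:key}
Let $m\mid N$ and $1/N\le v\le N$. Then
\[
\sum_{\substack{r\in\Z/2N\Z\\ m\mid r}}\ \sum_{n>0}b(n,r)\,e^{-2\pi nv}
\ \ll\ H\Bigl(1+\frac{\sqrt N}{m\,v^{3/2}}\Bigr).
\]
\end{prop}

\begin{proof}
Let $\phi_r(v)$ be the height of $x$ with respect to $\hat\phi_r(iv)$. Then
\[
\phi_r(v)=P_r(v)-\mathbf 1_{r=0}\,c(v),\qquad
P_r(v)=\sum_n a(n,r,v)e^{-2\pi nv},
\]
where $a(n,r,v)$ is the height with respect to $(\ZZ(n,r,v),\Xi(n,r,v))$ and
$c(v)$ is the height with respect to the last term in Theorem \ref{th:dy}.

Since $x$ is neither a cusp nor a CM point, it lies on none of the effective
divisors $\ZZ(n,r,v)$. So every term of \eqref{eq:ht} is non-negative. It
follows that $a(n,r,v)\ge0$ for all $n$, and that $a(n,r,v)\ge b(n,r)$ for
$n>0$.

Now consider $c(v)$. Up to an absolute constant, the height of $x$ with
respect to $\hat\lambda$ is the stable Faltings height of the underlying
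elliptic curve. It is therefore at most $h(j(x))/12+O(1)$. The fiber at $p$
contains $\XX_p^0$, so $\XX_p^0$ contributes at most $\log p$. The remaining
term is $\frac12\log(v/N)$. Thus there is an absolute constant $A$ such that
\begin{equation}\label{eq:c}
c(v)\le AH\qquad\text{for } 0<v\le N .
\end{equation}

Take $\tau=i/v$ in \eqref{eq:S}. Since $\ee(3/8)\ee(1/8)=-1$, we obtain
\[
\phi_s(v)=-\frac{1}{v^{3/2}\sqrt{2N}}\sum_r\ee(rs/2N)\,\phi_r(1/v).
\]
Put $m'=2N/m$, and sum over the $m'$ classes $s$ divisible by $m$. The
character sum equals $m'$ if $m'\mid r$, and vanishes otherwise. After
rearranging,
\[
\sum_{m\mid s}P_s(v)+\frac{\sqrt{2N}}{m\,v^{3/2}}\sum_{m'\mid r}P_r(1/v)
=c(v)+\frac{\sqrt{2N}}{m\,v^{3/2}}\,c(1/v).
\]
Discard the second sum on the left, which is non-negative. Then apply
\eqref{eq:c} to both $v$ and $1/v$.
\end{proof}

Lower bounds for the $b(n,r)$ come from endomorphisms in positive
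characteristic.

\begin{lem}\label{le:lift}
Let $\pp\nmid6N$ be a prime of $K$, of residue characteristic $p$, at which
$j(x)$ is integral. Let $(E_0,C_0)$ be a pair over $\bar\F_p$ that represents
the reduction of $x$. Suppose that $\alpha\in\End(E_0)\setminus\Z$ has trace
$t$ and degree $q$, and that $\alpha(C_0)\subset C_0$. Put
$n=(4q-t^2)/4N$. Then $n>0$, and there is an integer $r$ with
\[
r^2\equiv t^2-4q \pmod{4N}
\]
such that, for every integer $u\ge1$, the places above $\pp$ contribute at
least $(\log\Nm\pp)/3D$ to $b(u^2n,ur)$.
\end{lem}

\begin{proof}
We have $t^2<4q$ because $\alpha\notin\Z$. By Deuring's lifting theorem
\cite[Ch.~13, Theorem 14]{lang}, the pair $(E_0,\alpha)$ is the reduction of
a pair $(E_1,\alpha_1)$ over a number field. Reduction is bijective on
$N$-torsion, so $C_0$ lifts to a cyclic subgroup $C_1$ with
$\alpha_1(C_1)\subset C_1$.

Over $\C$, write $(E_1,C_1)=(\C/(\Z z+\Z),\langle1/N\rangle)$ and regard
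$\alpha_1$ as a complex number. Since it preserves $C_1$, there are integers
$a_1,\dots,a_4$ with $\alpha_1z=a_1z+a_2$ and $\alpha_1=Na_3z+a_4$. The
matrix
\[
\gamma=\begin{pmatrix}a_1&a_2\\Na_3&a_4\end{pmatrix}
\]
fixes $z$, and has trace $t$ and determinant $q$. Set $r=a_1-a_4$, so that
$t^2-4q=r^2+4Na_2a_3$. Then $w=(\gamma-t/2)/N$ lies in $L_r$, fixes $z$, and
has $Q(w)=n$. The vector $uw$ shows that $(E_1,C_1)$ lies on $Z(u^2n,ur)$.

On the coarse model over $\Z[1/6N]$, the closure of $Z(u^2n,ur)$ therefore
has a component through the reduction of $x$. This component has coefficient
at least $1/3$, and it is a Cartier divisor because the model is smooth. Its
local equation has valuation at least $1$ at the $\OO_{K,\pp}$-point $x$. The
divisor on $\XX$ is the pullback of the divisor on the coarse model, so the
lemma follows from \eqref{eq:ht}.
\end{proof}

We apply this first to Frobenius. Let $\vartheta(Y)$ be the sum of
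$\log\Nm\pp$ over the primes $\pp$ of $K$ whose norm is a prime number not
exceeding $Y$.

\begin{prop}\label{pr:split}
For $2\le Y\le N$ we have
\[
\frac{\vartheta(Y)}{D}\ll H\Bigl(1+\frac{Y^{3/2}}{N}\Bigr).
\]
\end{prop}

\begin{proof}
The primes dividing $6N$ contribute at most $\log6N$ to $\vartheta(Y)/D$.
Those at which $j(x)$ is not integral contribute at most $h(j(x))$.

Let $\pp$ be any other prime in the sum, of norm $p$, and let $(E_0,C_0)$
represent the reduction of $x$. This reduction is an $\F_p$-point, so there
is an isomorphism $(E_0^{(p)},C_0^{(p)})\cong(E_0,C_0)$. Its composite with
the Frobenius isogeny is an endomorphism of degree $p$ that preserves $C_0$.
It is not an integer, since $p$ is not a square. By Lemma \ref{le:lift},
$\pp$ contributes at least $(\log p)/3D$ to some $b(n,r)$ with $0<n\le Y/N$.

Now apply Proposition \ref{pr:key} with $m=1$ and $v=N/Y$. Each of these
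terms has weight $e^{-2\pi nv}\ge e^{-2\pi}$, and
$\sqrt N/v^{3/2}=Y^{3/2}/N$.
\end{proof}

To make use of Proposition \ref{pr:split} we need to control the discriminant
of $K$. For a quadratic point the naive bound is $\delta_K\ll H$, and this
only recovers the exponent $1/2$. The next proposition saves a power of $N$.

\begin{prop}\label{pr:disc}
Suppose that $x$ lies over a $k$-point of $X_0^*(N)$ and that $K=k(x)$. Then
\[
\delta_K-\delta_k\ll\log N+2^\omega HN^{-1/6}.
\]
\end{prop}

\begin{proof}
The left side equals $D^{-1}\log\Nm\mathfrak D$, where $\mathfrak D$ is the
different of $K/k$. A prime $\pp$ of $K$ with ramification index $e$ over $k$
has exponent at most $e-1+\operatorname{ord}_\pp(e)$ in $\mathfrak D$, and
$e$ divides $2^\omega$. So the part of $\mathfrak D$ above $6N$ divides
$6N\cdot2^\omega$, and contributes $O(\log N)$.

Any other ramified prime $\pp$ is tame. Its inertia group is cyclic and
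embeds in $W$, so it has order $2$. Thus $\pp$ divides $\mathfrak D$ exactly
once, and the generator of inertia sends $x$ to $w_mx$ for some $m>1$. Let
$S_m$ be the set of these primes for a given $m$. It suffices to show that
\begin{equation}\label{eq:Sm}
\frac1D\sum_{\pp\in S_m}\log\Nm\pp\ll HN^{-1/6}.
\end{equation}

Let $\pp\in S_m$. Inertia acts trivially on the residue field, so $w_m$ fixes
the reduction of $x$. This reduction is therefore not a cusp, and we
represent it by $(E_0,C_0)$. Compose $E_0\to E_0/C_0[m]$ with an isomorphism
$w_m(E_0,C_0)\cong(E_0,C_0)$. The result is an endomorphism $\alpha$ of
degree $m$ with
\[
\ker\alpha=C_0[m],\qquad \alpha(E_0[m])=C_0[m],\qquad \alpha(C_0)\subset C_0 .
\]
It is not an integer, since $m>1$ is squarefree. Let $t$ be its trace. Then
$t\alpha=\alpha^2+m$ kills $E_0[m]$. Hence $t$ kills the cyclic group
$C_0[m]$, and $m\mid t$.

Take $n$ and $r$ from Lemma \ref{le:lift}. Then $n\le m/N$. Also $m$ divides
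$t^2-4m$ and $4N$, so $m\mid r^2$, and hence $m\mid r$. Choose
\[
v=N^{1/3}m^{-2/3}.
\]
This lies between $N^{-1/3}$ and $N^{1/3}$, and it satisfies
$mv^{3/2}=\sqrt N$. We have $u^2nv\le1$ whenever
$1\le u\le N^{1/3}m^{-1/6}$, and there are at least $\frac12N^{1/6}$ such
integers $u$. The pairs $(u^2n,ur)$ are distinct, and all of them occur in
the sum of Proposition \ref{pr:key}. So $\pp$ contributes
$\gg D^{-1}N^{1/6}\log\Nm\pp$ to that sum. For our choice of $v$ the sum is
$O(H)$, which proves \eqref{eq:Sm}.
\end{proof}

Nothing so far has involved zeros of $L$-functions. The Riemann hypothesis
for $\zeta_K$ gives, by Lagarias and Odlyzko \cite{lo},
\begin{equation}\label{eq:pnt}
\sum_{\Nm\pp\le Y}\log\Nm\pp
=Y+O\bigl(\sqrt Y\,\log Y\,(\log|\Delta_K|+D\log Y)\bigr)\qquad(Y\ge2).
\end{equation}
Primes of residue degree greater than one lie over rational primes
$p\le\sqrt Y$, and contribute $O(D\sqrt Y)$. Hence \eqref{eq:pnt} also holds
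with $\vartheta(Y)$ on the left.

Suppose now that $x$ lies over a $k$-point of $X_0^*(N)$ and that $K=k(x)$.
Combining \eqref{eq:pnt} with Propositions \ref{pr:split} and \ref{pr:disc},
we find that for $2\le Y\le N$,
\begin{equation}\label{eq:master}
\frac YD\ll H\Bigl(1+\frac{Y^{3/2}}N\Bigr)
+\sqrt Y\,\log N\,\bigl(\delta_k+\log N+2^\omega HN^{-1/6}\bigr).
\end{equation}

\begin{thm}\label{th:height}
Let $k$ be a number field and $N$ a squarefree integer. Let $x$ be a non-CM,
non-cuspidal point of $X_0(N)$ lying over a $k$-point of $X_0^*(N)$. Then,
for every $\epsilon>0$,
\[
1+h(j(x))\gg_{k,\epsilon}N^{7/12-\epsilon}.
\]
\end{thm}

\begin{proof}
We may assume that $N$ is large and $\epsilon$ is small. Take $Y=N^{5/6}$ in
\eqref{eq:master}, so that $Y^{3/2}/N=\sqrt Y\,N^{-1/6}=N^{1/4}$. Since
$D\le2^\omega[k:\Q]$, we get
\[
N^{5/6-\epsilon}\ll_{k,\epsilon}HN^{1/4}+N^{5/12}.
\]
Therefore $H\gg_{k,\epsilon}N^{7/12-\epsilon}$, and the term $\log N$ in $H$
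is negligible.
\end{proof}

\section{Totally imaginary $k$-curves with integral $j$-invariant}

We now compare these lower bounds with an upper bound from the archimedean
places.

\begin{thm}\label{th:main}
Let $k$ be a totally real field of degree $d$. Let $E$ be a totally imaginary
non-CM $k$-curve of degree $N$ whose $j$-invariant is an algebraic integer.
Then, for every $\epsilon>0$,
\[
N\ll_\epsilon\bigl(d^6+d\log|\Delta_k|\bigr)^{2+\epsilon}.
\]
For each $k$, such curves lie in finitely many isogeny classes.
\end{thm}

Let $E$ be as in the theorem. No curve isogenous to $E$ has its $j$-invariant
in $k$, so $N>1$. Take the point $x$ given by Theorem \ref{th:elkies}, and
put $K=k(x)$. This field contains $k(j(x))$, so it has no real embedding.
Potentially good reduction is preserved by isogeny, so $j(x)$ is an algebraic
integer.

\begin{lem}\label{le:arch}
We have $h(j(x))\le2\pi\sqrt N+O(1)$.
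\end{lem}

\begin{proof}
Let $\iota:K\to\C$ be an embedding. The extension $K/k$ is Galois, and
$\iota(k)\subset\R$ while $\iota(K)\not\subset\R$. So complex conjugation
induces a non-trivial element of $\Gal(K/k)$. That is,
$\overline{\iota x}=w_m(\iota x)$ for some divisor $m>1$ of $N$.

Write $\iota j(x)=j(z)$, with $z$ in the standard fundamental domain. The
conjugate curve has invariant $j(-\bar z)$, and it is linked to the original
by an isogeny of degree $m$. Hence $-\bar z=(a_1z+a_2)/(a_3z+a_4)$ for
integers with $a_1a_4-a_2a_3=m$. Comparing imaginary parts gives
\[
|a_3z+a_4|^2=m .
\]
Since $m$ is not a square, $a_3\ne0$, and so $\im z\le\sqrt m\le\sqrt N$. On
the fundamental domain $|j(z)|\ll e^{2\pi\im z}$. This bounds every
archimedean term in the height of $j(x)$, and the other terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:arch} we have $H\ll\sqrt N$. Also
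$D\le2^\omega d\ll_\epsilon dN^\epsilon$. Put
\[
Y=\eta^2N/D^2,
\]
where $0<\eta<1$ is an absolute constant to be chosen. If $Y<2$, then
$N\ll D^2$ and the required bound follows. Otherwise \eqref{eq:master}
applies.

We have $HY^{3/2}/N\ll\eta\,Y/D$, with a constant independent of $\eta$. Fix
$\eta$ so small that this term is absorbed by the left side of
\eqref{eq:master}. What remains is
\[
\frac YD\ll\sqrt N+\sqrt Y\,\log N\,\bigl(\delta_k+2^\omega N^{1/3}\bigr).
\]
Multiply by $D^2/\sqrt Y$ to get
\[
\sqrt N\ll D^3+D^2\log N\,\bigl(\delta_k+2^\omega N^{1/3}\bigr).
\]
Since $d^2\delta_k=d\log|\Delta_k|$, this gives
\[
N^{1/2-\epsilon}\ll_\epsilon d^3+d\log|\Delta_k|+d^2N^{1/3}.
\]
If the last term is the largest, then $N^{1/6-\epsilon}\ll_\epsilon d^2$. If
not, then $N^{1/2-\epsilon}\ll_\epsilon d^3+d\log|\Delta_k|$. In either case
the stated bound for $N$ follows after adjusting $\epsilon$.

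For fixed $k$ we have now bounded $N$. This bounds the degree of $j(x)$ over
$\Q$, which is at most $2^\omega d$, and by Lemma \ref{le:arch} it bounds the
height of $j(x)$. Northcott's theorem leaves finitely many values of $j(x)$,
and so finitely many isogeny classes.
\end{proof}

\begin{rem}
Curves as in Theorem \ref{th:main} exist, and the finiteness assertion fails
without the condition at infinity. There is a coordinate $t$ on $X_0(2)$ for
which $w_2$ is $t\mapsto t'=4096/t$ and $j=t+768+48t'+t'^2$. For $s\in\Z$, a
root of $t^2-st+4096$ thus gives a $\Q$-curve with integral $j$-invariant. If
$|s|<128$ and $j$ is not real, this curve is non-CM and totally imaginary.
The integers with $|s|>128$ give infinitely many isogeny classes over real
quadratic fields.
\end{rem}

\begin{rem}\label{re:left}
For $k=\Q$, two cases of Elkies's conjecture are not covered: the points with
non-integral $j$-invariant, and the integral points with $\Q(x)$ totally
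real. Theorem \ref{th:height} applies to both, but we have no matching upper
bound for their heights. For either class, a bound $h(j(x))\ll N^{\kappa}$
with some $\kappa<7/12$ would complete the argument.
\end{rem}

\begin{thebibliography}{99}

\bibitem{adk} N. Ad\v{z}aga, M. Derickx and T. Keller, Semi-stable models,
local heights and quadratic Chabauty for $X_0(N)^*$, arXiv:2609.40207.

\bibitem{ahs} E. Assaf, S. Hashimoto and A. Shnidman, Exceptional points on
Atkin--Lehner quotients, arXiv:2609.00516.

\bibitem{banks} W. D. Banks, The Alp\"oge--Claude proof of the Riemann
hypothesis, arXiv:2612.09198.

\bibitem{bp} Yu. Bilu and P. Parent, Runge's method and modular curves,
{\em Int. Math. Res. Not.} (2011), 1997--2027.

\bibitem{bpr} Yu. Bilu, P. Parent and M. Rebolledo, Rational points on
$X_0^+(p^r)$, {\em Ann. Inst. Fourier} 63 (2013), 957--984.

\bibitem{charles} F. Charles, Exceptional isogenies between reductions of
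pairs of elliptic curves, {\em Duke Math. J.} 167 (2018), 2039--2072.

\bibitem{ce} H. Cohn and N. D. Elkies, New upper bounds on sphere packings I,
{\em Ann. of Math.} 157 (2003), 689--714.

\bibitem{dy} T. Du and T. Yang, Arithmetic Siegel--Weil formula on $X_0(N)$,
{\em Adv. Math.} 345 (2019), 702--755; arXiv:1702.07917.

\bibitem{elkies-ss} N. D. Elkies, Distribution of supersingular primes,
{\em Ast\'erisque} 198--200 (1991), 127--132.

\bibitem{elkies} N. D. Elkies, On elliptic $K$-curves, in {\em Modular curves
and abelian varieties}, Progr. Math. 224, Birkh\"auser, 2004, 81--91.

\bibitem{gr} \'E. Gaudron and G. R\'emond, Th\'eor\`eme des p\'eriodes et
degr\'es minimaux d'isog\'enies, {\em Comment. Math. Helv.} 89 (2014),
343--403.

\bibitem{hkl} S. Hashimoto, T. Keller and S. Le Fourn, Rational points on
$X_0(N)^*$ when $N$ is non-squarefree, arXiv:2505.00680.

\bibitem{kudla} S. Kudla, Central derivatives of Eisenstein series and height
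pairings, {\em Ann. of Math.} 146 (1997), 545--646.

\bibitem{kry} S. Kudla, M. Rapoport and T. Yang, {\em Modular forms and
special cycles on Shimura curves}, Ann. of Math. Studies 161, Princeton, 2006.

\bibitem{lo} J. C. Lagarias and A. M. Odlyzko, Effective versions of the
Chebotarev density theorem, in {\em Algebraic number fields}, Academic Press,
1977, 409--464.

\bibitem{lang} S. Lang, {\em Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem{liu} B. Liu, On a complete written proof of the Generalized Riemann
Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.

\bibitem{mw} D. Masser and G. W\"ustholz, Estimating isogenies on elliptic
curves, {\em Invent. Math.} 100 (1990), 1--24.

\bibitem{mazur} B. Mazur, Rational isogenies of prime degree, {\em Invent.
Math.} 44 (1978), 129--162.

\bibitem{st} A. N. Shankar and Y. Tang, Exceptional splitting of reductions
of abelian surfaces, {\em Duke Math. J.} 169 (2020), 397--434.

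\bibitem{tl} E. Torrente-Luj\'an, Why physics did not prove the Riemann
hypothesis: lessons from 2026, arXiv:2612.45167.

\bibitem{turcas} G. C. Turcas, On Serre's uniformity question and the
Bombieri--Lang conjecture, arXiv:2612.13015.

\end{thebibliography}

\end{document}
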